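\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}
\title[Naimark's Problem for groupoid algebras]{Naimark's Problem for \'etale groupoid C*-algebras and Steinberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

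\begin{abstract}
We show that every irreducible representation of the $C^*$-algebra of an \'etale groupoid is induced from an isotropy group if and only if every orbit is discrete. The groupoid need not be second countable, Hausdorff, or amenable, and the same criterion holds for simple modules over Steinberg algebras. We then prove two groups of results. First, Naimark's Problem has an affirmative answer for the full $C^*$-algebra of every \'etale groupoid and for every $C^*$-algebra with a Cartan subalgebra, and its algebraic analogue has an affirmative answer for all Steinberg algebras in characteristic zero. Second, a single non-discrete orbit produces at least continuum many inequivalent irreducible representations that are not induced. These results extend theorems of Rangaswamy and Tomforde on graph algebras.
\end{abstract}

\maketitle

\section{Introduction}

The compact operators on a Hilbert space have just one irreducible representation up to unitary equivalence. In 1951 Naimark asked whether any other $C^*$-algebra shares this property.

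\smallskip

\noindent\textbf{Naimark's Problem:} \emph{Suppose that all irreducible representations of a $C^*$-algebra $A$ are unitarily equivalent. Must $A$ be elementary, that is, isomorphic to $\K(\Hi)$ for a Hilbert space $\Hi$?}

\smallskip

Rosenberg proved that the answer is yes for separable $A$ \cite[Theorem~4]{Ros}. Akemann and Weaver constructed a counterexample from Jensen's $\diamondsuit$ principle \cite{AW}, and from the same principle Farah and Hirshberg obtained one that is an inductive limit of matrix algebras \cite{FH}. Counterexamples in ZFC appeared in 2026, in preprints of Tanaka \cite{Tan} and of OpenAI \cite{OAI}. The task is therefore to find structure that can take the place of separability in Rosenberg's theorem.

The closest earlier work is that of Rangaswamy and Tomforde \cite{RT}. Extending results of Suri and Tomforde \cite{ST}, they gave an affirmative answer for the $C^*$-algebra of an arbitrary directed graph. They also posed the following variant and answered it affirmatively for Leavitt path algebras.

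\smallskip

\noindent\textbf{Algebraic Naimark's Problem:} \emph{Suppose that an algebra over a field $k$ has exactly one simple module up to isomorphism. Must it be isomorphic to the algebra $M_\Lambda(k)$ of finitely supported matrices over some set $\Lambda$?}

\smallskip

In this paper we replace graphs by arbitrary \'etale groupoids. We answer Naimark's Problem affirmatively for the full $C^*$-algebra of every such groupoid. This covers at once all graph $C^*$-algebras, all inverse semigroup $C^*$-algebras, all full crossed products of commutative $C^*$-algebras by discrete groups, and the groupoid models of higher-rank and topological graphs. We obtain the same answer for every $C^*$-algebra with a regular maximal abelian subalgebra, so no counterexample has a Cartan subalgebra. On the algebraic side, we give an affirmative answer for Steinberg algebras whenever the characteristic of the field is not the order of an isotropy element. All results are theorems of ZFC.

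The argument in \cite{RT} rests on the representations attached to shift-tail equivalence classes of boundary paths, which are the orbits of the graph groupoid. For a graph, having one orbit and no isotropy already forces the algebra to be elementary. For groupoids this is false (Example~\ref{translation-ex}), and we must construct irreducible representations that are attached to no orbit. Our starting point is the Cantor scheme of Glimm \cite{Gl2} and Effros \cite{Eff}, which Ramsay extended to groupoids \cite{Ram}. For second countable Hausdorff groupoids, the link between locally closed orbits, induced representations, and the Type~I property is well understood; see \cite{Cla}, \cite{vW}, and \cite[Theorem~5.35]{Wil}. Without separability one cannot appeal to Glimm's theorem to produce inequivalent representations, as the counterexamples above show. We distinguish representations by their spectral measures on the unit space instead.

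Section~\ref{prelim-sec} fixes terminology. In Section~\ref{irreps-sec} we divide irreducible representations into atomic and diffuse ones, and we identify the atomic ones with those induced from isotropy groups. For Steinberg algebras this identification is due to Steinberg \cite{Ste}.

In Section~\ref{lemmas-sec} we prove that a diffuse irreducible representation exists exactly when some orbit is not discrete. This is done for every regular abelian subalgebra of a $C^*$-algebra (Lemma~\ref{diffuse-lem}) and for every Steinberg algebra (Lemma~\ref{alg-diffuse-lem}).

Section~\ref{Naimark-sec} contains our answers to Naimark's Problem, Theorems~\ref{Naimark-thm} and~\ref{regular-thm}. For reduced and twisted groupoid $C^*$-algebras we reduce the problem to the case of an uncountable discrete group, which we do not settle.

In Section~\ref{counting-sec} we count representations. Theorem~\ref{dichotomy-thm} shows that the full $C^*$-algebra of an \'etale groupoid has either no diffuse irreducible representations or at least continuum many. From this we deduce Theorem~\ref{small-thm} and Corollary~\ref{graph-cor}, which extend the description in \cite{RT} of the graph $C^*$-algebras with countable spectrum.

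\section{Preliminaries}\label{prelim-sec}

We write $\N=\{1,2,\ldots\}$ and $\cc=2^{\aleph_0}$. Algebras are nonzero, representations of $C^*$-algebras are nondegenerate $*$-representations, and modules over an algebra $A$ are left modules $M$ with $AM=M$. The letter $X$ denotes a nonempty locally compact Hausdorff space. Recall that such a space has at least $\cc$ points if it has no isolated point. A \emph{measure} is a finite positive Radon measure.

\begin{definition}
A \emph{pseudogroup} on $X$ is a family of homeomorphisms between open subsets of $X$ that is closed under composition and inversion and whose domains cover $X$. The \emph{orbit} $[x]$ is the set of images of $x$ under these maps. An orbit is \emph{discrete} if its relative topology is discrete. A set is \emph{invariant} if it is a union of orbits. For a map $\theta$ in the pseudogroup, $\theta(S)$ means $\theta(S\cap\dom\theta)$, and $\theta_*\mu$ is the push-forward of the restriction of the measure $\mu$ to $\dom\theta$.
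\end{definition}

\begin{definition}
Let $D=C_0(X)$ be an abelian $C^*$-subalgebra of a $C^*$-algebra $A$. An element $n\in A$ is a \emph{normalizer} if $nDn^*\cup n^*Dn\subseteq D$. We call $D$ \emph{regular} if it contains an approximate unit for $A$ and the normalizers span a dense subspace of $A$. A \emph{Cartan subalgebra} \cite{Ren} is a regular maximal abelian subalgebra that is the range of a faithful conditional expectation.
\end{definition}

We use the following facts of Kumjian \cite[\S1]{Kum}; see also \cite[\S4]{Ren}. If $D$ is regular and $n$ is a normalizer, then $n^*n,nn^*\in D$, and there is a unique homeomorphism $\theta_n:\{n^*n>0\}\to\{nn^*>0\}$ such that
\begin{equation}\label{Kumjian-eq}
(n^*dn)(x)=d(\theta_n(x))\,(n^*n)(x)\qquad(d\in D,\ x\in\dom\theta_n).
\end{equation}
The function $n^*dn$ vanishes off $\dom\theta_n$. Also $\theta_{mn}=\theta_m\circ\theta_n$ and $\theta_{n^*}=\theta_n^{-1}$, so the maps $\theta_n$ form a pseudogroup on $X$.

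\begin{definition}
An \emph{\'etale groupoid} is a topological groupoid $G$ whose unit space $X$ is locally compact Hausdorff and whose range and source maps $r,s:G\to X$ are local homeomorphisms. We do not require $G$ to be Hausdorff or second countable. The \emph{isotropy group} at $x$ is $\Gamma_x:=r^{-1}(x)\cap s^{-1}(x)$. An \emph{open bisection} is an open set $U\subseteq G$ on which $r$ and $s$ are injective. The maps $\theta_U:=r\circ(s|_U)^{-1}$ form a pseudogroup, whose orbits are the \emph{orbits of $G$}. We call $G$ \emph{ample} if it has a basis of compact open bisections.
\end{definition}

\begin{definition}
Let $\mathcal{C}(G)$ be the span of the spaces $C_c(U)$, where $U$ ranges over the open bisections and functions are extended by zero to $G$. It is a $*$-algebra under
$$(fg)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta),\qquad f^*(\gamma)=\overline{f(\gamma^{-1})},$$
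and $C^*(G)$ is its enveloping $C^*$-algebra \cite[\S3]{Exe}. If $G$ is ample and $k$ is a field, the \emph{Steinberg algebra} $A_k(G)$ is the $k$-span of the indicator functions $1_B$ of compact open bisections, with the same product \cite{Ste}. We write $A_k(X)$ for the subalgebra spanned by the $1_O$ with $O\subseteq X$ compact open.
\end{definition}

The subalgebra $C_0(X)$ is regular in $C^*(G)$, since each $f\in C_c(U)$ is a normalizer. The map $\theta_f$ is the restriction of $\theta_U$ to $s(\{f\ne0\})$. For the same reason $C_0(X)$ is regular in the full and reduced $C^*$-algebras $C^*(G,\Sigma)$ and $C^*_r(G,\Sigma)$ of any twist $\Sigma$ over $G$.

\begin{remark}\label{graph-rem}
Every graph $E$ has an ample groupoid $G_E$ with $C^*(E)\cong C^*(G_E)$ and $L_k(E)\cong A_k(G_E)$. See \cite{Pat} for countable graphs. For arbitrary graphs the second isomorphism is in \cite{Rig}, and the first follows by passing to enveloping $C^*$-algebras. The unit space of $G_E$ is the boundary path space $\partial E$, in which the paths with a given initial segment form an open set. The orbits are the shift-tail equivalence classes. The isotropy group is $\Z$ at an eventually periodic infinite path and is trivial elsewhere.
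\end{remark}

\section{Irreducible Representations of Groupoid Algebras}\label{irreps-sec}

The material in this section is familiar in the second countable case. We include proofs to show that no countability is needed.

Let $D=C_0(X)$ be a regular abelian subalgebra of $A$, and let $\pi$ represent $A$ on $\Hi$. Each $\xi\in\Hi$ has a \emph{spectral measure} $\mu_\xi$, defined by $\langle\pi(d)\xi,\xi\rangle=\int d\,\mathrm{d}\mu_\xi$ for $d\in D$. For a Borel set $S\subseteq X$, the spectral projection $P(S)$ of $\pi|_D$ has range
$$\Hi_S:=\{\xi\in\Hi:\mu_\xi(X\setminus S)=0\}.$$
In particular, $\Hi_x:=\Hi_{\{x\}}$ consists of the $\xi$ with $\pi(d)\xi=d(x)\xi$ for all $d\in D$. The \emph{support} of $\pi$ is the smallest closed set $Y$ with $P(Y)=1$. Thus $\Hi_V\neq0$ for every nonempty relatively open $V\subseteq Y$.

\begin{lemma}\label{move-lem}
Let $n$ be a normalizer and let $S\subseteq X$ be a Borel set.
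\begin{itemize}
\item[(a)] $\pi(n)\Hi_S\subseteq\Hi_{\theta_n(S)}$, and $\pi(n)$ is injective on $\Hi_S$ if $S\subseteq\dom\theta_n$.
\item[(b)] If $n^*n=1$ on $S$, then $\pi(n)$ maps $\Hi_S$ isometrically onto $\Hi_{\theta_n(S)}$.
\item[(c)] The support of $\pi$ is invariant.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{Kumjian-eq} we have $\mu_{\pi(n)\xi}=(\theta_n)_*(n^*n\cdot\mu_\xi)$. This gives (a) and the isometry in (b). Taking $d=nn^*$ in \eqref{Kumjian-eq} shows that, in (b), $nn^*=1$ on $\theta_n(S)$. So each $\eta\in\Hi_{\theta_n(S)}$ is the image of $\pi(n^*)\eta\in\Hi_S$. For (c), let $x\in\dom\theta_n$ lie in the support, and let $O$ be an open neighborhood of $\theta_n(x)$. Then $\Hi_{\theta_n^{-1}(O)}\neq0$, and so $\Hi_O\ne0$ by (a).
\end{proof}

\begin{definition}
An irreducible representation of $A$ is \emph{atomic} (relative to $D$) if $\Hi_x\neq0$ for some $x\in X$, and \emph{diffuse} otherwise. For an $A_k(G)$-module $M$, put
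$$M_x:=\{\xi\in M:d\xi=d(x)\xi\text{ for all }d\in A_k(X)\}.$$
A simple module is \emph{atomic} if some $M_x$ is nonzero, and \emph{diffuse} otherwise. Atomic modules are called spectral in \cite{Ste}.
\end{definition}

\begin{proposition}\label{atomic-prop}
If $\pi$ is irreducible and $\Hi_x\ne0$, then $\Hi=\bigoplus_{y\in[x]}\Hi_y$ and $\{y:\Hi_y\ne0\}=[x]$. Every orbit arises in this way from some irreducible representation.
\end{proposition}

\begin{proof}
By Lemma~\ref{move-lem}(a), the direct sum is invariant and each of its summands is nonzero. For the last assertion, extend evaluation at $x$ to a pure state of $A$. Its GNS vector lies in $\Hi_x$.
\end{proof}

When $A=C^*(G)$, the sum of the $\Hi_y$ over the $G$-orbit of $x$ is already invariant. Hence the orbits of $G$ coincide with the orbits defined by all normalizers.

For $x\in X$ and $y\in[x]$, choose $\gamma_y\in G$ with source $x$ and range $y$, taking $\gamma_x=x$. If $\rho$ is a unitary representation of $\Gamma_x$ on $V$, the formula
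\begin{equation}\label{ind-eq}
f\cdot(\delta_y\otimes v)=\sum_{s(\gamma)=y}f(\gamma)\,\delta_{r(\gamma)}\otimes\rho(\gamma_{r(\gamma)}^{-1}\gamma\gamma_y)v
\end{equation}
defines the \emph{induced representation} $\Ind_x\rho$ of $C^*(G)$ on $\ell^2([x])\otimes V$. If $G$ is ample and $V$ is a $k\Gamma_x$-module, the same formula defines an $A_k(G)$-module $\Ind_xV$ on the algebraic direct sum $\bigoplus_{y\in[x]}\delta_y\otimes V$. For $G=G_E$ and trivial $\rho$, these are the boundary path representations of \cite{RT}.

\begin{proposition}\label{induced-prop}
Let $G$ be an \'etale groupoid, and let $x$ run through a set of representatives of the orbits.
\begin{itemize}
\item[(a)] The map $(x,\rho)\mapsto\Ind_x\rho$ is a bijection from the disjoint union of the unitary duals $\widehat{\Gamma}_x$ onto the set of classes of atomic irreducible representations of $C^*(G)$.
\item[(b)] \textup{(Steinberg \cite{Ste})} If $G$ is ample, then $(x,V)\mapsto\Ind_xV$ is a bijection from the disjoint union of the sets of classes of simple $k\Gamma_x$-modules onto the set of classes of atomic simple $A_k(G)$-modules.
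\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $\pi$ be any representation of $C^*(G)$. If $f\in C_c(U)$ vanishes on $s^{-1}(y)$, then $(f^*f)(y)=0$, so $\pi(f)\Hi_y=0$. Given $\gamma\in G$, choose an open bisection $U\ni\gamma$ and $f\in C_c(U)$ with $f(\gamma)=1$. By Lemma~\ref{move-lem}(b), $\pi(f)$ restricts to a unitary $u_\gamma:\Hi_{s(\gamma)}\to\Hi_{r(\gamma)}$. If $(U',f')$ is another choice, take $d\in C_c(s(U\cap U'))$ with $d(s(\gamma))=1$. Then $(f-f')d\in C_c(U\cap U')$ vanishes at $\gamma$, so $u_\gamma$ does not depend on the choice. It follows that $u_\alpha u_\beta=u_{\alpha\beta}$ and
\begin{equation}\label{u-eq}
\pi(f)|_{\Hi_y}=\sum_{s(\gamma)=y}f(\gamma)u_\gamma\qquad(f\in\mathcal{C}(G)).
\end{equation}
If $\Hi=\bigoplus_{y\in[x]}\Hi_y$, let $\rho$ be the representation $\gamma\mapsto u_\gamma$ of $\Gamma_x$ on $\Hi_x$. Then $\delta_y\otimes v\mapsto u_{\gamma_y}v$ is a unitary equivalence from $\Ind_x\rho$ to $\pi$.

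An intertwiner preserves the spaces $\Hi_y$ and commutes with the $u_\gamma$. Hence representations induced from different orbits are disjoint, and the intertwiners from $\Ind_x\rho$ to $\Ind_x\rho'$ are exactly the operators $1\otimes R$ with $R$ intertwining $\rho$ and $\rho'$. Schur's lemma and Proposition~\ref{atomic-prop} now give (a).

(b) For a module $M$, let $u_\gamma:M_{s(\gamma)}\to M_{r(\gamma)}$ be multiplication by $1_B$, where $B\ni\gamma$ is a compact open bisection. This does not depend on $B$, because $1_B1_{s(B')}=1_{B'}$ for compact open $B'\subseteq B$. Formula \eqref{u-eq} again holds, so $\bigoplus_{y\in[x]}M_y$ is a submodule isomorphic to $\Ind_xM_x$. Since $A_k(X)$ separates the points of $X$, a submodule of $\Ind_xV$ is the sum of its intersections with the spaces $\delta_y\otimes V$. It therefore equals $\Ind_xV'$ for a submodule $V'\subseteq V$. Homomorphisms are described as in (a), and (b) follows.
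\end{proof}

\section{Lemmas Relating Orbit Structure and Representation Theory}\label{lemmas-sec}

The next definition and lemma are a form of the Glimm--Effros construction \cite{Gl2,Eff,Ram}. As $X$ need not be metrizable, we obtain a compact set that maps onto the Cantor set, rather than a copy of the Cantor set.

\begin{definition}
A \emph{splitting sequence} for a pseudogroup on $X$ consists of nonempty compact sets $K_0,K_1,\ldots$ and maps $\sigma_1,\sigma_2,\ldots$ in the pseudogroup such that, for $m\geq1$, we have $K_m\subseteq\dom\sigma_m$, and $K_m$ and $\sigma_m(K_m)$ are disjoint subsets of $K_{m-1}$.
\end{definition}

Given a splitting sequence and a word $w\in\{0,1\}^m$, put
$$\sigma^w:=\sigma_1^{w_1}\circ\cdots\circ\sigma_m^{w_m},\qquad K^w:=\sigma^w(K_m),$$
where $\sigma_j^0$ is the identity of $X$. Then $K^{w0}$ and $K^{w1}$ are disjoint nonempty compact subsets of $K^w$. Define
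$$C:=\bigcap_m\bigcup_{|w|=m}K^w,\qquad C^w:=C\cap K^w,\qquad C_m:=C\cap K_m.$$
The sets $C^w$ are nonempty and clopen in $C$. There is a continuous map $q=(q_1,q_2,\ldots):C\to\{0,1\}^\N$ such that $x\in C^w$ exactly when $q(x)$ begins with $w$. For $|w|=m$ and every word $u$ we have $\sigma^w(K^{0^mu})=K^{wu}$. Hence $\sigma^w$ is a homeomorphism of $C_m$ onto $C^w$, and it replaces the first $m$ digits of $q(x)$ by $w$ and leaves the others unchanged.

\begin{lemma}\label{splitting-lem}
For a pseudogroup on $X$, the following are equivalent.
\begin{itemize}
\item[(1)] Every orbit is discrete.
\item[(2)] There is no splitting sequence.
\item[(3)] Every nonempty closed invariant set has a nonempty relatively open subset that meets each orbit at most once.
\end{itemize}
\end{lemma}

\begin{proof}
$(1)\implies(2)$: Suppose there is a splitting sequence. Let $W:=\bigoplus_\N\Z/2\Z$. For $a,w\in\{0,1\}^m\subseteq W$ and $x\in C_m$, set $a\cdot\sigma^w(x):=\sigma^{a+w}(x)$. These formulas are consistent as $m$ grows. They define an action of $W$ on $C$ by homeomorphisms, which is free because $q(a\cdot x)=a+q(x)$. Choose a minimal nonempty closed $W$-invariant set $Z\subseteq C$ and a point $z\in Z$. Then $Wz$ is dense in $Z$ and contained in $[z]$. If $[z]$ were discrete, the points of $Wz$ would be isolated in $Z$. Minimality would then give $Z=Wz$, which would be an infinite compact discrete space. So $[z]$ is not discrete.

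$(2)\implies(3)$: Suppose (3) fails for $Y$. We construct a splitting sequence in which each $K_m$ is a subset of $Y$ with nonempty relative interior. Let $K_0$ be any compact neighborhood in $Y$. The relative interior of $K_{m-1}$ contains two distinct points $x$ and $\sigma_m(x)$, for some $\sigma_m$ in the pseudogroup. A sufficiently small compact neighborhood of $x$ in $Y$ serves as $K_m$.

$(3)\implies(1)$: The closure of $[x]$ is invariant, and applying (3) to it gives an isolated point of $[x]$. The pseudogroup carries this point to every other point of $[x]$.
\end{proof}

The second half of the next proof uses the matrix units associated with a splitting sequence, in the manner of Glimm \cite{Gl1}. We choose a pure state that is spread evenly over the diagonal of every matrix algebra.

\begin{lemma}\label{diffuse-lem}
Let $D=C_0(X)$ be a regular abelian subalgebra of a $C^*$-algebra $A$. Then $A$ has a diffuse irreducible representation if and only if some orbit in $X$ is not discrete.
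\end{lemma}

\begin{proof}
Suppose that every orbit is discrete, and let $\pi$ be irreducible with support $Y$. By Lemma~\ref{splitting-lem}, some nonempty relatively open $V\subseteq Y$ meets each orbit at most once. If $V$ had two points, it would contain disjoint nonempty relatively open sets $V_1$ and $V_2$. For every normalizer $n$ we would have $\theta_n(V_1)\cap V_2=\emptyset$, and hence $\pi(A)\Hi_{V_1}\perp\Hi_{V_2}$. This contradicts irreducibility. So $V=\{x\}$ for some $x$, and $\Hi_x\neq0$.

Now suppose that some orbit is not discrete, and fix a splitting sequence with $\sigma_m=\theta_{n_m}$. After multiplying $n_m$ on the right by an element of $D$, we may assume that $n_m^*n_m=1$ on $K_m$. We work in the universal representation of $A$, and we extend positive functionals normally to $A''$. Note that $P(K_m)\neq0$. For $|w|=m$, put $n^w:=n_1^{w_1}\cdots n_m^{w_m}$, where $n_j^0=1$. Repeated use of Lemma~\ref{move-lem}(b) shows that $n^wP(K_m)$ is a partial isometry with initial projection $P(K_m)$ and final projection $P(K^w)$. Define
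$$b_m:=2^{-m/2}\sum_{|w|=m}n^w,\qquad y_m:=b_mP(K_m),\qquad Q_m:=y_my_m^*.$$
The sets $K^w$ with $|w|=m$ are disjoint, so $y_m^*y_m=P(K_m)$ and $y_m^*P(K^w)y_m=2^{-m}P(K_m)$. Thus $Q_m$ is a nonzero projection, and
\begin{equation}\label{spread-eq}
Q_mP(K^w)Q_m=2^{-m}Q_m\qquad(|w|=m).
\end{equation}
The range of $(1+n_{m+1})P(K_{m+1})$ lies in that of $P(K_m)$. Hence
$$y_{m+1}=2^{-1/2}\,y_m(1+n_{m+1})P(K_{m+1}),$$
and so $Q_{m+1}\le Q_m$.

Let $\mathcal{Q}$ be the weak$^*$ compact convex set of positive functionals on $A$ of norm at most one. Its nonzero extreme points are the pure states. The sets $F_m:=\{\varphi\in\mathcal{Q}:\varphi(Q_m)=1\}$ form a decreasing sequence of nonempty faces. By outer regularity of spectral measures,
$$\varphi(Q_m)=\inf\{\varphi(b_mdb_m^*):d\in C_c(X),\ 1_{K_m}\le d\le1\}.$$
Each $b_mdb_m^*$ belongs to $A$, so $\varphi\mapsto\varphi(Q_m)$ is upper semicontinuous and $F_m$ is closed. Therefore $\bigcap_mF_m$ is a nonempty compact face, and it contains a pure state $\varphi$.

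By \eqref{spread-eq}, the spectral measure of the GNS vector of $\varphi$ is a probability measure that gives mass $2^{-m}$ to each of the $2^m$ disjoint sets $K^w$, for every $m$. It has no atoms, so the GNS vector is orthogonal to every $\Hi_x$. By Proposition~\ref{atomic-prop}, the GNS representation is diffuse.
\end{proof}

\begin{lemma}\label{alg-diffuse-lem}
Let $G$ be an ample groupoid and let $k$ be a field. Then $A_k(G)$ has a diffuse simple module if and only if some orbit of $G$ is not discrete.
\end{lemma}

\begin{proof}
Write $A=A_k(G)$. Suppose that every orbit is discrete, and let $M$ be simple. Let $Y$ be the set of $x\in X$ such that $1_OM\ne0$ for every compact open neighborhood $O$ of $x$. This set is closed. By compactness, a compact open set $O$ misses $Y$ exactly when $1_OM=0$, so $Y\ne\emptyset$. Also $Y$ is invariant, because $1_B$ maps $1_{s(B)}M$ bijectively onto $1_{r(B)}M$.

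Take $V\subseteq Y$ as in Lemma~\ref{splitting-lem}(3). If $V$ has two points, choose compact open sets $O_1,O_2$ whose intersections with $Y$ are disjoint nonempty subsets of $V$. For every compact open bisection $B$, the source of $O_2BO_1$ misses $Y$. Hence $1_{O_2}M=1_{O_2}A1_{O_1}M=0$, a contradiction. Thus $O\cap Y$ is a single point $x$ for some compact open $O$. For $d\in A_k(X)$, the function $d1_O-d(x)1_O$ vanishes on $Y$ and so annihilates $M$. Therefore $0\ne1_OM\subseteq M_x$.

Conversely, suppose that some orbit is not discrete, and fix a splitting sequence for the maps $\theta_U$. Each $\sigma^w$ equals $\theta_{U^w}$ for an open bisection $U^w$. Choose a compact open set $O\supseteq K_0$ and put $e:=1_O$. For each $m$, choose a compact open set $O_m\supseteq K_m$, contained in the domains of the $\sigma^w$ with $|w|=m$, so small that the sets $\sigma^w(O_m)$ are disjoint subsets of $O$. Let $v_w$ and $v_w^*$ be the indicator functions of the bisection $U^wO_m$ and of its inverse. Let $J\subseteq Ae$ be the left ideal generated by the elements
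\begin{equation}\label{relations-eq}
e-\sum_{|w|=m}v_wv_w^*,\qquad v_w^*-v_{w'}^*\qquad(m\in\N,\ |w|=|w'|=m).
\end{equation}
For $x\in K_N$, the nonzero vector $\sum_{|u|=N}\delta_{\sigma^u(x)}$ of $\Ind_xk$ is fixed by $e$ and is annihilated by all the elements \eqref{relations-eq} with $m\le N$. An element of $J$ involves only finitely many generators, so $e\notin J$. By Zorn's lemma, $J$ lies in a maximal submodule $J'$ of $Ae$.

Let $\xi$ be the image of $e$ in the simple module $Ae/J'$. The vector $\eta_m:=v_w^*\xi$ is the same for all $w$ of length $m$, and it is nonzero because $\xi=\sum_{|w|=m}v_w\eta_m$. Since $v_w^*v_wv_w^*=v_w^*$, none of the $2^m$ orthogonal idempotents $v_wv_w^*\in A_k(X)$ annihilates $\xi$. So $A_k(X)\xi$ is infinite-dimensional. In an atomic simple module every vector is a finite sum of joint eigenvectors for $A_k(X)$, by Proposition~\ref{induced-prop}(b). Hence $Ae/J'$ is diffuse.
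\end{proof}

\section{Naimark's Problem for Groupoid Algebras}\label{Naimark-sec}

\begin{theorem}\label{Naimark-thm}
Let $G$ be an \'etale groupoid, not necessarily Hausdorff or second countable, with unit space $X$. The following are equivalent.
\begin{itemize}
\item[(1)] $C^*(G)$ has exactly one irreducible representation up to unitary equivalence.
\item[(2)] $X$ is discrete, $G$ has one orbit, and the isotropy groups are trivial.
\item[(3)] $C^*(G)$ is elementary.
\end{itemize}
If $G$ is ample, these are also equivalent to each of the following.
\begin{itemize}
\item[(4)] $A_k(G)\cong M_X(k)$ for every field $k$.
\item[(5)] $A_k(G)\cong M_\Lambda(k)$ for some field $k$ and some set $\Lambda$.
\item[(6)] $A_k(G)$ has exactly one simple module up to isomorphism, for every field $k$.
\item[(7)] $A_k(G)$ has exactly one simple module up to isomorphism, for some field $k$ whose characteristic is not the order of an element of an isotropy group.
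\end{itemize}
\end{theorem}

\begin{proof}
$(1)\implies(2)$: By Proposition~\ref{induced-prop}(a), there is one orbit, the unique irreducible representation is atomic, and each $\Gamma_x$ has only one irreducible unitary representation. Such representations separate the points of a discrete group, so $\Gamma_x$ is trivial. By Lemma~\ref{diffuse-lem}, the orbit $X$ is discrete.

$(2)\implies(3)$ and $(2)\implies(4)$: The groupoid $G$ is discrete, and $(r,s)$ identifies it with $X\times X$. The indicator functions of its points are matrix units spanning $\mathcal{C}(G)$, respectively $A_k(G)$.

The implications $(3)\implies(1)$ and $(4)\implies(6)$ hold because $\K(\Hi)$ and $M_X(k)$ are Morita equivalent to $\C$ and $k$. The implications $(4)\implies(5)$ and $(6)\implies(7)$ are immediate, taking $k=\C$.

It remains to deduce (2) from (5) and from (7). In both cases $A_k(G)$ has a unique simple module. By Proposition~\ref{induced-prop}(b) and Lemma~\ref{alg-diffuse-lem}, $X$ is a single discrete orbit, and the trivial module is the only simple $k\Gamma_x$-module. We must show that $\Gamma_x$ is trivial.

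$(5)\implies(2)$: The algebra $k\Gamma_x=1_{\{x\}}A_k(G)1_{\{x\}}$ is a corner of $M_\Lambda(k)$, so it is isomorphic to some $M_n(k)$. It has a one-dimensional module, so $n=1$.

$(7)\implies(2)$: The augmentation ideal is the only maximal left ideal of $k\Gamma_x$, so every element of augmentation one is left invertible. If $g\in\Gamma_x$ has prime order $p$, then $p$ is invertible in $k$, and $p^{-1}(1+g+\cdots+g^{p-1})$ is a left invertible idempotent different from $1$. This is impossible. If $g$ has infinite order, take a left inverse of $1-g+g^2$ and delete its terms outside $\langle g\rangle$. This gives an inverse in $k[g,g^{-1}]$, which is impossible because the units of that ring are monomials. Hence $\Gamma_x$ is trivial.
\end{proof}

\begin{corollary}
Naimark's Problem has an affirmative answer for full $C^*$-algebras of \'etale groupoids. The Algebraic Naimark's Problem has an affirmative answer for $A_k(G)$ if $k$ has characteristic zero, and also if $k$ has characteristic $p$ and no isotropy element has order $p$.
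\end{corollary}

Graph groupoids have torsion-free isotropy, so this contains both affirmative answers of \cite[Theorem~5.1]{RT}. The condition in characteristic $p$ cannot be dropped. Indeed, $A_k(\Z/p\Z)\cong k[t]/(t^p)$ has one simple module and is not a matrix algebra.

Lemma~\ref{diffuse-lem} requires no groupoid model, and so it also yields an intrinsic result.

\begin{theorem}\label{regular-thm}
Let $A$ be a $C^*$-algebra with exactly one irreducible representation up to unitary equivalence, and let $D=C_0(X)$ be a regular abelian subalgebra. Then $X$ is discrete, and
$$A\cong\K(\ell^2(X))\otimes p_xAp_x\qquad\text{for every $x\in X$,}$$
where $p_x:=1_{\{x\}}\in D$. If $D$ is maximal abelian, then $A\cong\K(\ell^2(X))$. In particular, Naimark's Problem has an affirmative answer for every $C^*$-algebra with a Cartan subalgebra.
\end{theorem}

\begin{proof}
By Proposition~\ref{atomic-prop}, $X$ is a single orbit and the irreducible representation is atomic. By Lemma~\ref{diffuse-lem}, $X$ is discrete. For $y\in X$, choose a normalizer $n$ with $\theta_n(x)=y$. A scalar multiple $v_y$ of $np_x$ satisfies $v_y^*v_y=p_x$ and $v_yv_y^*=p_y$. The finite sums of the $p_y$ form an approximate unit for $A$, so $e_{y,z}\otimes a\mapsto v_yav_z^*$ extends to the required isomorphism. Finally, $p_xAp_x$ commutes with $D$. If $D$ is maximal abelian, then $p_xAp_x\subseteq D$, and so $p_xAp_x=\C p_x$.
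\end{proof}

\begin{corollary}\label{twisted-cor}
Let $\Sigma$ be a twist over an \'etale groupoid $G$, and let $A$ be $C^*(G,\Sigma)$ or $C^*_r(G,\Sigma)$. If $A$ is a counterexample to Naimark's Problem, then $G$ is discrete, it has one orbit, and its isotropy groups are uncountable.
\end{corollary}

\begin{proof}
By Theorem~\ref{regular-thm} and its proof, $X$ is discrete and the projections $p_x$ are mutually equivalent. So $G$ is discrete and has one orbit. The corner $p_xAp_x$ is a completion of a twisted group algebra of $\Gamma_x$, and it is also a counterexample. By Rosenberg's theorem it is not separable, so $\Gamma_x$ is uncountable.
\end{proof}

We do not know whether a reduced or twisted $C^*$-algebra of an uncountable discrete group can be a counterexample.

\begin{remark}
A regular abelian subalgebra of a unital $C^*$-algebra has compact spectrum. By Theorem~\ref{regular-thm}, every regular abelian subalgebra of a unital counterexample is therefore finite-dimensional. None of the counterexamples in \cite{AW,FH,OAI,Tan} has a Cartan subalgebra, and by Theorem~\ref{Naimark-thm} none is Morita equivalent to the full $C^*$-algebra of an \'etale groupoid. Under $\diamondsuit$, this applies to the simple unital inductive limit of matrix algebras with one irreducible representation given by \cite[Theorem~1.2]{FH}. For a different obstruction to groupoid models, see \cite{BGP}.
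\end{remark}

\begin{example}\label{translation-ex}
Let $X$ be the compact group $\prod_\N\Z/2\Z$. Let $G$ be the transformation groupoid for the translation action on $X$ of the same group with the discrete topology. Then $G$ is ample, Hausdorff, and amenable, with one orbit and trivial isotropy. So $C^*(G)$ has exactly one induced irreducible representation, but it is not elementary. Thus discreteness cannot be omitted from Theorem~\ref{Naimark-thm}(2), although for graphs it is automatic by \cite[Theorem~5.1]{RT}.
\end{example}

\section{Groupoid $C^*$-algebras with Fewer than Continuum Many Irreducible Representations}\label{counting-sec}

Lemma~\ref{diffuse-lem} supplies one diffuse irreducible representation. We now produce $\cc$ of them for $C^*(G)$. It is not enough to find many mutually singular measures, since a large groupoid may carry them to one another. We therefore also twist by imaginary powers of Radon--Nikodym derivatives, and show that the two ways of varying a representation cannot both fail. The Hilbert spaces we use are twisted versions of the space of square roots of measures, which goes back to Kakutani \cite{Kak}. The eigenfunction estimates are of the kind used to compute Connes' invariant $T$ \cite{Con} for Araki--Woods factors \cite{ArW}.

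For $t\in\R$ put $z=z(t):=\frac12+it$, with the convention $0^z=0$. If $\mu\ll\nu$ are measures on $X$, then $\xi\mapsto(\mathrm{d}\mu/\mathrm{d}\nu)^z\xi$ is an isometry $L^2(\mu)\to L^2(\nu)$. Let $\Li_t$ be the direct limit of this system, and write $\xi\mu^z$ for the image of $\xi\in L^2(\mu)$. Thus
$$\xi(g\nu)^z=\xi g^z\nu^z\qquad(0\le g\in L^1(\nu)).$$
Any countably many measures are absolutely continuous with respect to a single one, so $\Li_t$ is complete.

A bounded Borel function $b$ on $X$ acts on $\Li_t$ by a multiplication operator $M_b$. For an open bisection $U$, define
$$T_U(\xi\mu^z):=(\xi\circ\theta_U^{-1})\,((\theta_U)_*\mu)^z.$$
This is a well-defined partial isometry, since $\theta_*(g\nu)=(g\circ\theta^{-1})\theta_*\nu$. For open bisections $U,V$ and open $O\subseteq X$ we have
\begin{equation}\label{T-eq}
T_UT_V=T_{UV},\quad T_U^*=T_{U^{-1}},\quad T_O=M_{1_O},\quad M_bT_U=T_UM_{b\circ\theta_U}.
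\end{equation}
For $f\in C_c(U)$, let $f^U:=f\circ(s|_U)^{-1}$, extended by zero to $X$.

\begin{lemma}
There is a representation $\kappa_t$ of $C^*(G)$ on $\Li_t$ such that $\kappa_t(f)=T_UM_{f^U}$ for $f\in C_c(U)$.
\end{lemma}

\begin{proof}
By \eqref{T-eq}, the formula respects products and adjoints. To see that it extends linearly to $\mathcal{C}(G)$, suppose that $\sum_{j=1}^nf_j=0$ with $f_j\in C_c(U_j)$. For nonempty $I\subseteq\{1,\ldots,n\}$, put $U_I:=\bigcap_{j\in I}U_j$ and $S_I:=s(U_I\setminus\bigcup_{j\notin I}U_j)$. For fixed $j$, the Borel sets $S_I$ with $j\in I$ partition $s(U_j)$, and $T_{U_j}M_{1_{S_I}}=T_{U_I}M_{1_{S_I}}$. Hence
$$\sum_jT_{U_j}M_{f_j^{U_j}}=\sum_IT_{U_I}M_{b_I},\qquad\text{where }b_I:=1_{S_I}\sum_{j\in I}f_j^{U_j}.$$
Every $b_I$ is zero, because $\sum_jf_j=0$.
\end{proof}

The spectral measure of $\xi\mu^z$ is $|\xi|^2\mu$. So $L^2(\mu)\mu^z$ is exactly the set of vectors whose spectral measure is absolutely continuous with respect to $\mu$. Each $T_U$ is a strong limit of operators $\kappa_t(f)$, with $f\in C_c(U)$ increasing to $1_U$. It follows that the cyclic subspace $\Li_t(\mu)$ generated by $\mu^z$ is the closed span of the spaces $L^2(\theta_*\mu)(\theta_*\mu)^z$, where $\theta$ ranges over the maps $\theta_U$.

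\begin{lemma}\label{intertwiner-lem}
Let $R:\Li_\tau(\mu)\to\Li_t$ be a bounded operator intertwining $\kappa_\tau$ and $\kappa_t$. For every measure $\nu$ with $\nu^{z(\tau)}\in\Li_\tau(\mu)$, there is $h_\nu\in L^\infty(\nu)$ such that $R(\xi\nu^{z(\tau)})=h_\nu\xi\nu^{z(t)}$ for all $\xi\in L^2(\nu)$. If $0\le g\in L^1(\nu)$ and $\theta=\theta_U$, then
\begin{equation}\label{h-eq}
h_{g\nu}=g^{i(\tau-t)}h_\nu\quad(g\nu\text{-a.e.}),\qquad h_{\theta_*\nu}=h_\nu\circ\theta^{-1}\quad(\theta_*\nu\text{-a.e.}).
\end{equation}
If $R$ is isometric, then $|h_\nu|=1$.
\end{lemma}

\begin{proof}
The space $L^2(\nu)\nu^{z(\tau)}$ is the closure of $C_0(X)\nu^{z(\tau)}$, so it lies in the domain of $R$. Since $R$ commutes with $C_0(X)$, we have $\mu_{R\eta}\le\|R\|^2\mu_\eta$, and so $R$ maps this space into $L^2(\nu)\nu^{z(t)}$. An operator on $L^2(\nu)$ that commutes with $C_0(X)$ is multiplication by a bounded function, which is unimodular if the operator is isometric. This gives $h_\nu$. The first formula in \eqref{h-eq} follows by taking $\xi=g^{z(\tau)}$, and the second from $RT_U=T_UR$.
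\end{proof}

Suppose now that $G$ has a non-discrete orbit. Fix a splitting sequence for the maps $\theta_U$, with the notation of Section~\ref{lemmas-sec}. Given a sequence $\ell=(\ell_m)$ of positive numbers, put $\ell(w):=\sum_jw_j\ell_j$ and $p_m:=1/(1+e^{\ell_m})$. Let $\mathcal{M}(\ell)$ be the set of probability measures $\mu$ on $C$ such that
\begin{equation}\label{conformal-eq}
(\sigma^w)_*(1_{C_m}\mu)=e^{\ell(w)}1_{C^w}\mu\qquad(m\in\N,\ |w|=m).
\end{equation}
These conditions are convex, and they are weak$^*$ closed because the $C^w$ are clopen in $C$. For $x\in C_N$, the normalization of $\sum_{|u|=N}e^{-\ell(u)}\delta_{\sigma^u(x)}$ satisfies them for $m\le N$. By compactness, $\mathcal{M}(\ell)$ is nonempty and has an extreme point. Under any $\mu\in\mathcal{M}(\ell)$ the digits $q_m$ are independent, and $\mu(\{q_m=1\})=p_m$.

For $\lambda\in\R$, call $h\in L^\infty(\mu)$ a \emph{$\lambda$-eigenfunction} if
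$$h\circ\sigma^w=e^{i\lambda\ell(w)}h\quad\text{a.e. on $C_m$}\qquad(m\in\N,\ |w|=m).$$
If the measure $\nu$ in Lemma~\ref{intertwiner-lem} belongs to $\mathcal{M}(\ell)$, then applying \eqref{h-eq} to the two sides of \eqref{conformal-eq} shows that $h_\nu$ is a $(t-\tau)$-eigenfunction.

\begin{lemma}\label{eigen-lem}
Let $\mu$ be an extreme point of $\mathcal{M}(\ell)$, and let $h$ be a $\lambda$-eigenfunction.
\begin{itemize}
\item[(a)] If $\lambda=0$, then $h$ is constant.
\item[(b)] If $\sum_mp_m|1-e^{i\lambda\ell_m}|<\infty$, then $h=F\circ q$ a.e. for a Borel function $F$ on $\{0,1\}^\N$.
\item[(c)] If $\sum_mp_m|1-e^{i\lambda\ell_m}|^2=\infty$, then $\int h\,\mathrm{d}\mu=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may assume that $h$ is real and has integral zero. For small $\varepsilon>0$, both measures $(1\pm\varepsilon h)\mu$ lie in $\mathcal{M}(\ell)$. Since $\mu$ is extreme, $h=0$.

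(b) The function $\sum_m|1-e^{i\lambda\ell_mq_m}|$ is integrable. Hence $\prod_me^{i\lambda\ell_mq_m}$ converges a.e. to a unimodular Borel function $h_0$ of $q$, and $h_0$ is a $\lambda$-eigenfunction. By (a), $h\overline{h_0}$ is constant.

(c) For each $m$ we have $\int h\,\mathrm{d}\mu=\sum_{|w|=m}e^{(i\lambda-1)\ell(w)}\int_{C_m}h\,\mathrm{d}\mu$. Since $\mu(C_m)=\prod_{j\le m}(1-p_j)$, this gives
\begin{align*}
\Big|\int h\,\mathrm{d}\mu\Big|^2&\le\|h\|_\infty^2\prod_{j\le m}|1-p_j+p_je^{i\lambda\ell_j}|^2\\
&=\|h\|_\infty^2\prod_{j\le m}\big(1-p_j(1-p_j)|1-e^{i\lambda\ell_j}|^2\big).
\end{align*}
The last product tends to zero, because $1-p_j\ge\frac12$.
\end{proof}

\begin{theorem}[A Dichotomy for the Spectrum]\label{dichotomy-thm}
For every \'etale groupoid $G$, exactly one of the following holds.
\begin{itemize}
\item[(I)] Every orbit is discrete, and induction is a bijection from $\bigsqcup_{[x]}\widehat{\Gamma}_x$ onto the spectrum of $C^*(G)$.
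\item[(II)] Some orbit is not discrete, and $C^*(G)$ has at least $\cc$ pairwise inequivalent irreducible representations that are not induced from isotropy groups.
\end{itemize}
\end{theorem}

\begin{proof}
If every orbit is discrete, then (I) holds by Proposition~\ref{induced-prop} and Lemma~\ref{diffuse-lem}. Otherwise fix a splitting sequence as above.

\smallskip

\noindent\textsc{Step 1:} \emph{The representations.}
Let $\mathcal{A}$ be a family of $\cc$ infinite subsets of $\N$ with pairwise finite intersections. Each has infinite complement. Put $L_k:=2^{k^2}$. For $a\in\mathcal{A}$, let $\ell^a$ list the numbers $L_k$ with $k\notin a$ in increasing order, where $L_k$ is repeated $\lceil e^{L_k}\rceil$ times. The sum of the $p_m$ over each block of repetitions lies in $[\frac12,1]$.

Choose an extreme point $\mu_a$ of $\mathcal{M}(\ell^a)$, and let $\kappa_{a,t}$ be the restriction of $\kappa_t$ to $\Li_t(\mu_a)$. By Lemmas~\ref{intertwiner-lem} and~\ref{eigen-lem}(a), an operator commuting with $\kappa_{a,t}$ multiplies the cyclic vector $\mu_a^{z(t)}$ by a scalar. So $\kappa_{a,t}$ is irreducible. For $|w|=m$ we have $\mu_a(C^w)\le\prod_{j\le m}(1-p_j)$, which tends to zero. Hence $\mu_a$ has no atoms, and $\kappa_{a,t}$ is diffuse. It suffices to show that the $\kappa_{a,t}$ represent at least $\cc$ classes.

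\smallskip

\noindent\textsc{Step 2:} \emph{The parameters.}
For $b\subseteq\N$, put $t_b:=\pi\sum_{j\in b}2^{-j^2}$. In the product $t_bL_k$, the terms with $j<k$ are multiples of $2\pi$, the term with $j=k$ (if present) is $\pi$, and the remaining terms total at most $\pi4^{-k}$. So for $\lambda=t_b-t_{b'}$, the number $e^{i\lambda L_k}$ is within $2\pi4^{-k}$ of $-1$ if $k\in b\mathbin{\triangle}b'$, and within $2\pi4^{-k}$ of $1$ otherwise. For subsets $b,b'$ of a set $a\in\mathcal{A}$, this has two consequences.
\begin{itemize}
\item[(i)] The number $t_b-t_{b'}$ satisfies the hypothesis of Lemma~\ref{eigen-lem}(b) for $\ell^a$.
\item[(ii)] If $b\mathbin{\triangle}b'$ is infinite and $a'\in\mathcal{A}\setminus\{a\}$, then $t_b-t_{b'}$ satisfies the hypothesis of Lemma~\ref{eigen-lem}(c) for $\ell^{a'}$, since $(b\mathbin{\triangle}b')\setminus a'$ is infinite.
\end{itemize}

\smallskip

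\noindent\textsc{Step 3:} \emph{Two measures that generate the same subspace.}
Assume that the $\kappa_{a,t}$ represent fewer than $\cc$ classes. Then $\kappa_{a,0}$ and $\kappa_{a',0}$ are equivalent for some $a\neq a'$, so $\Li_0(\mu_a)$ contains a vector with spectral measure $\mu_{a'}$. Vectors with mutually singular spectral measures are orthogonal. Hence $\mu_{a'}$ is not singular to $\theta_*\mu_a$ for some $\theta=\theta_U$. The Lebesgue decomposition gives a Borel set $S\subseteq\theta(C)$ with $\mu_{a'}(S)>0$, and a Borel function $g$ that is positive on $S$ and zero elsewhere, such that
\begin{equation}\label{overlap-eq}
1_S\mu_{a'}=g\,\theta_*\mu_a.
\end{equation}
For each $t$, the nonzero vector $(1_S\mu_{a'})^{z(t)}$ lies in both $\Li_t(\mu_a)$ and $\Li_t(\mu_{a'})$. By irreducibility, these two subspaces are equal.

\smallskip

\noindent\textsc{Step 4:} \emph{The contradiction.}
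Choose $\cc$ infinite subsets of $a$ with pairwise finite intersections. A union of fewer than $\cc$ countable sets has cardinality less than $\cc$. So there is an uncountable subfamily $\mathcal{B}$ such that the $\kappa_{a,t_b}$ with $b\in\mathcal{B}$ are all equivalent. Fix $b_0\in\mathcal{B}$, put $\tau:=t_{b_0}$, and choose unitary intertwiners $R_b:\Li_\tau(\mu_a)\to\Li_{t_b}(\mu_a)$.

By Step~3, Lemma~\ref{intertwiner-lem} applies to $R_b$ with $\nu=\mu_a$ and with $\nu=\mu_{a'}$. It gives unimodular $(t_b-\tau)$-eigenfunctions $h_b\in L^\infty(\mu_a)$ and $h'_b\in L^\infty(\mu_{a'})$. For distinct $b,b'\in\mathcal{B}$, the product $h'_b\overline{h'_{b'}}$ is a $(t_b-t_{b'})$-eigenfunction, so its integral vanishes by (ii). Thus $\{h'_b:b\in\mathcal{B}\}$ is an uncountable orthonormal family in $L^2(\mu_{a'})$.

By (i), we have $h_b=F_b\circ q$ for Borel functions $F_b$. Equations \eqref{h-eq} and \eqref{overlap-eq} now give
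$$h'_b=g^{i(\tau-t_b)}\cdot(F_b\circ q\circ\theta^{-1})\qquad\mu_{a'}\text{-a.e. on }S.$$
So every $1_Sh'_b$ is measurable with respect to the $\sigma$-algebra generated by $S$, $g$, and $q\circ\theta^{-1}|_S$. This $\sigma$-algebra is countably generated, so these functions all lie in one separable subspace $\mathcal{V}$ of $L^2(\mu_{a'})$. By Bessel's inequality, all but countably many $h'_b$ are orthogonal to $\mathcal{V}$. But $\langle h'_b,1_Sh'_b\rangle=\mu_{a'}(S)>0$ for every $b\in\mathcal{B}$. This contradiction proves (II).
\end{proof}

An \emph{elementary composition series} for a $C^*$-algebra $A$ is a continuous increasing family of ideals $(I_\alpha)_{\alpha\le\delta}$, running from $0$ to $A$, in which every factor $I_{\alpha+1}/I_\alpha$ is nonzero and elementary. Its \emph{length} is the cardinality of the set of factors. Each factor accounts for exactly one class of irreducible representations, so the length is the cardinality of the spectrum \cite[Lemma~6.4]{RT}.

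\begin{theorem}\label{small-thm}
Let $G$ be an \'etale groupoid in which each isotropy group is countable or virtually abelian. The following are equivalent.
\begin{itemize}
\item[(1)] The spectrum of $C^*(G)$ has fewer than $\cc$ points.
\item[(2)] $G$ has fewer than $\cc$ orbits, every orbit is discrete, and every isotropy group is finite.
\item[(3)] $C^*(G)$ has an elementary composition series of length less than $\cc$.
\end{itemize}
When these hold, the cardinality of the spectrum is the sum, over the orbits $[x]$, of the number of conjugacy classes of $\Gamma_x$.
\end{theorem}

\begin{proof}
$(1)\implies(2)$: By Theorem~\ref{dichotomy-thm}, the orbits are discrete, there are fewer than $\cc$ of them, and $|\widehat{\Gamma}_x|<\cc$ for all $x$. A separable $C^*$-algebra with fewer than $\cc$ classes of irreducible representations is Type~I \cite{Gl1}, and a countable Type~I group is virtually abelian \cite{Tho}. So in every case $\Gamma_x$ has an abelian subgroup $H$ of finite index. Each character of $H$ occurs in a finite-dimensional irreducible representation of $\Gamma_x$, so $H$ has fewer than $\cc$ characters. An infinite compact group has at least $\cc$ points, so $H$ and $\Gamma_x$ are finite.

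$(2)\implies(3)$: Theorem~\ref{dichotomy-thm} gives the stated formula for the cardinality of the spectrum, which is less than $\cc$. It remains to construct an elementary composition series. By transfinite recursion, it suffices to find an elementary ideal in each nonzero quotient $B$ of $C^*(G)$.

Write $B=\pi(C^*(G))$, and let $Y$ be the support of $\pi$. By Lemma~\ref{splitting-lem}, $Y$ has a nonempty relatively open subset with fewer than $\cc$ points. Hence $Y$ has an isolated point $y$, and $p:=P(\{y\})$ is a nonzero projection in $B$. By \eqref{u-eq}, $pBp$ is spanned by the finitely many $u_\gamma$ with $\gamma\in\Gamma_y$. A minimal projection $e$ of $pBp$ satisfies $eBe=\C e$, and so it generates an elementary ideal of $B$.

$(3)\implies(1)$: The length of the series is the cardinality of the spectrum.
\end{proof}

The hypothesis on isotropy was used only to show that a group with fewer than $\cc$ irreducible unitary representations is finite. We do not know whether that holds for all discrete groups.

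We finish by returning to graphs. Part~(a) below replaces ``countable'' by ``less than $\cc$'' in \cite[Theorem~6.5]{RT}. Part~(b) determines exactly when the boundary path representations exhaust the spectrum, a conclusion obtained in \cite{RT} for countable spectra.

\begin{corollary}\label{graph-cor}
Let $E$ be an arbitrary graph.
\begin{itemize}
\item[(a)] The spectrum of $C^*(E)$ has fewer than $\cc$ points if and only if $E$ has no cycles and fewer than $\cc$ shift-tail equivalence classes of boundary paths. In that case the two cardinalities are equal.
\item[(b)] The boundary path representations exhaust the spectrum if and only if $E$ has no cycles and every shift-tail equivalence class is discrete in $\partial E$. Otherwise they omit at least $\cc$ classes.
\end{itemize}
\end{corollary}

\begin{proof}
Part (b) follows from Theorem~\ref{dichotomy-thm} and Remark~\ref{graph-rem}, because a cycle gives an isotropy group $\Z$, which has $\cc$ characters.

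By Theorem~\ref{small-thm}, part (a) will follow if a non-discrete class forces the existence of at least $\cc$ classes. Given a non-discrete class, Lemma~\ref{diffuse-lem} provides a probability measure $\mu$ on $\partial E$ with no atoms. Its support $Y$ has no isolated points, so $|Y|\ge\cc$. Let $F$ be the set of finite paths $\alpha$ such that the boundary paths beginning with $\alpha$ have positive measure. Distinct paths of the same length give disjoint sets, so $F$ is countable. Every initial segment of a point of $Y$ belongs to $F$. Two equivalent points of $Y$ therefore have the form $\alpha y$ and $\beta y$ with $\alpha,\beta\in F$. Hence each class meets $Y$ in a countable set, and there are at least $\cc$ classes.
\end{proof}

\end{document}
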